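\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{\sc Horoballs, duality and the connectedness of\\ Chebyshev sets and suns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite dimensional real normed spaces in which every Chebyshev set is monotone path-connected, and we solve the same problem for suns and for bounded Chebyshev sets. Complete answers were previously known in dimension at most three and, for suns, in polyhedral spaces. In each case the spaces are the $\ell_\infty$-sums of lines, planes and spaces satisfying an explicit smoothness condition. We also show that the complement of a Chebyshev set can have $k$ components if and only if the unit ball has $k$ pairwise antipodal exposed points, which answers a question of Alimov. The proofs use the correspondence between horofunctions and faces of the dual unit ball.
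\end{abstract}

{\small {\bf Subject Classification:} Primary 41A65; Secondary 46B20, 52A21}
{\footnotesize\tableofcontents}

\section{Introduction}
By a classical theorem of Bunt and Motzkin, a subset of Euclidean $n$-space that contains a unique nearest point to each point of the space is convex. For other norms convexity can fail, but part of it may survive. In $\ell_\infty^n$, for instance, any two points of such a set are joined inside the set by a path along which each coordinate is monotone \cite{BH}. In this paper we find all finite dimensional normed spaces for which the analogous statement is true.

Let $X$ be a finite dimensional real normed space and let $M\subseteq X$ be closed and nonempty. One calls $M$ a {\em Chebyshev set} if each $x\in X$ has exactly one nearest point in $M$. It is a {\em sun} if each $x\notin M$ has a nearest point $p$ that is also nearest to $p+t(x-p)$ for all $t\geq0$, and a {\em strict sun} if every nearest point has this property. A path $\gamma\colon[0,1]\to X$ is {\em monotone} if $g\circ\gamma$ is monotone for each extreme point $g$ of the dual unit ball. The set $M$ is {\em monotone path-connected} if any two of its points are joined by a monotone path in $M$.

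\begin{problem}\label{prob1}
For which $X$ is every Chebyshev set monotone path-connected? For which $X$ does this hold for every sun, or for every bounded Chebyshev set?
\end{problem}

Theorem \ref{main} answers all three questions. Write $X$ as an $\ell_\infty$-sum of spaces that cannot be split further. Summands of dimension one or two may be arbitrary. For suns, the remaining summands must be smooth. For Chebyshev sets, the exposed points of their unit balls must be smooth. For bounded Chebyshev sets, the extreme points of their dual balls must be dense in their dual spheres. In each case the condition is also sufficient.

The same tools apply to a question raised by Alimov \cite{A96,A01}.

\begin{problem}\label{prob2}
Given $X$, how many connected components can the complement of a Chebyshev set in $X$ have?
\end{problem}

In Theorem \ref{components} we show that the possible numbers are the sizes of the sets of pairwise antipodal exposed points of the unit ball.

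Our starting point is the work of Lemmens and Power \cite{LP}. For several classes of Finsler spaces they matched the parts of the horofunction boundary with the relative interiors of the faces of the dual unit ball, using the gradient of the logarithm of a sum of exponentials. For polyhedral norms such a map was used by Ji and Schilling \cite{JS}, and the Busemann points of a general norm were described by Walsh \cite{Wa}. We do not need the homeomorphisms of \cite{LP}, but we apply the idea behind them one face at a time. The complement of a sun is a union of horoballs, each governed by a face of the dual ball. In the other direction, smoothing a horofunction by a sum of exponentials moves its gradient, up to sign, into the relative interior of the face, and this produces a strict sun or a Chebyshev set. Both problems thereby become questions about faces of the dual ball.

Monotone path-connectedness was introduced by Alimov \cite{A06}. For closed sets in finite dimensions it is equivalent to the Menger-connectedness studied by Brown \cite{Br87}. Brown proved that suns have this property in the so-called (BM)-spaces, which include the $\ell_\infty$-sums of smooth spaces and polygonal planes. The sufficiency of our condition for suns is therefore largely his. He later settled the question for suns in polyhedral spaces \cite{Br03}. In dimension three, Problem \ref{prob1} was solved for Chebyshev sets by Alimov and Bednov \cite{AB} and for bounded Chebyshev sets by Bednov \cite{Bed}; for suns in this dimension see \cite{A22}. To our knowledge, none of the three questions had been answered for general norms in any dimension above three. As for Problem \ref{prob2}, Alimov solved its analogue for strict suns and obtained partial results for Chebyshev sets \cite{A96,A01}. Our contribution there is the necessity of the condition in all dimensions. The survey \cite{AT} gives further background.

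\section{Normed space preliminaries}
We write $B$ and $S$ for the closed unit ball and the unit sphere of $X$, and $B^*$ and $S^*$ for those of $X^*$. The closed ball with centre $x$ and radius $t$ is $B(x,t)$, and $d(x)$ is the distance from $x$ to the set $M$ under consideration. We let $E\subseteq S^*$ be the {\em closure} of the set of extreme points of $B^*$. Along a monotone path every $g\in E$ is monotone.

Each $f\in S^*$ lies in the relative interior of exactly one face of $B^*$, which we denote by $F(f)$. For $v\in S$ we consider the face
\[
\Phi_v=\{f\in B^*\colon f(v)=1\}.
\]
The point $v$ is {\em smooth} if $\Phi_v$ is a singleton, and {\em exposed} if some $f\in\Phi_v$ equals $1$ at no other point of $B$. The space is smooth if every $v\in S$ is. The directional derivatives of the norm are given by
\begin{equation}\label{deriv}
\|v+tu\|=1+t\max_{f\in\Phi_v}f(u)+o(t)\quad\mbox{as }t\downarrow0.
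\end{equation}
Consequently, the horofunction of the ray $t\mapsto tv$ is
\[
h_v(x)=\lim_{t\to\infty}(\|x-tv\|-t)=\max_{f\in\Phi_v}(-f(x)),
\]
and its open horoball
\[
K(v)=\{h_v<0\}=\{x\in X\colon f(x)>0\mbox{ for all }f\in\Phi_v\}
\]
is the union of the interiors of the balls $B(tv,t)$. Thus, for $p\in M$ we have $d(p+tv)=t$ for all $t\geq 0$ if and only if $p+K(v)$ is disjoint from $M$.

We will use the following two results.

\begin{theorem}[Klee, Vlasov; see \cite{Vl}]\label{sun}
Every Chebyshev set in a finite dimensional normed space is a sun, and hence a strict sun.
\end{theorem}

\begin{theorem}[Tsar'kov \cite{Ts}]\label{tsarkov}
Every bounded Chebyshev set in a finite dimensional normed space is convex if and only if $E=S^*$.
\end{theorem}

For $x,y\in X$ consider the compact convex set
\[
I(x,y)=\{z\in X\colon \min\{g(x),g(y)\}\leq g(z)\leq\max\{g(x),g(y)\}\mbox{ for all }g\in E\}.
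\]
Fix a dense sequence $(e_k)$ in $E$ and define a norm by $|x|_E=\sum_k2^{-k}|e_k(x)|$. The next lemma is known, see \cite{Br87,A14}.

\begin{lemma}\label{menger}
Let $M$ be closed. If $M\cap I(x,y)\neq\{x,y\}$ for all distinct $x,y\in M$, then $M$ is monotone path-connected.
\end{lemma}
\begin{proof}
We have $z\in I(x,y)$ if and only if $|x-z|_E+|z-y|_E=|x-y|_E$. So $(M,|\cdot|_E)$ is a complete metric space with a third point between any two distinct points. By Menger's theorem \cite{Me} such a space is geodesic. A geodesic $\gamma$ satisfies $\gamma(t)\in I(\gamma(s),\gamma(s'))$ whenever $s\leq t\leq s'$, and is therefore monotone.
\end{proof}

The $\ell_\infty$-sum $X=X_1\oplus_\infty\cdots\oplus_\infty X_r$ carries the norm $\max_i\|x_i\|$. We regard each $X_i^*$ as a subspace of $X^*$. The extreme points of $B^*$ are then those of the dual balls of the summands. We call $X$ {\em indecomposable} if it is not the $\ell_\infty$-sum of two nonzero subspaces. As $\|x\|=\max_{g\in E}g(x)$, this means that $E$ is not contained in the union of two nonzero complementary subspaces of $X^*$. Every $X\neq\{0\}$ is an $\ell_\infty$-sum of nonzero indecomposable spaces.

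\section{Horoballs and faces of the dual ball}
In this section we first construct Chebyshev sets from horoballs at exposed points. We then show that such horoballs are abundant in the complement of every Chebyshev set.

\subsection{Smoothing a horofunction}
Let $v\in S$ and $g_1,\ldots,g_m\in\Phi_v$, with $g_1\in\relint\Phi_v$. In the spirit of \cite{LP} we replace $h_v$ by the smooth convex function
\begin{equation}\label{lse}
\lambda(x)=\log\sum_{j=1}^me^{-g_j(x)},\qquad\mbox{for which}\qquad
-\nabla\lambda(x)=\frac{\sum_je^{-g_j(x)}g_j}{\sum_je^{-g_j(x)}}\in\relint\Phi_v.
\end{equation}

\begin{lemma}\label{soft}
For each $c\in\R$ the set $M=\{\lambda\geq c\}$ is a strict sun different from $X$. If $v$ is exposed, then $M$ is a Chebyshev set.
\end{lemma}
\begin{proof}
The function $\lambda$ is $1$-Lipschitz and $\lambda(x+tv)=\lambda(x)-t$. Hence $\emptyset\neq M\neq X$, and $d(x)=c-\lambda(x)$ for $x\notin M$.

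Let $q$ be a nearest point to $x\notin M$ and put $v'=(x-q)/d(x)$. The $1$-Lipschitz function $t\mapsto\lambda(x-tv')$ rises by at least $d(x)$ on $[0,d(x)]$, so it has slope $1$ there. In particular, $\lambda(q)=c$. By (\ref{lse}), the function $f\mapsto f(v')$ takes its maximal value $1$ at a relative interior point of $\Phi_v$, and so it equals $1$ on all of $\Phi_v$. It follows that $\lambda(q+tv')=c-t$, and hence $d(q+tv')=t$ for all $t\geq0$. If $v$ is exposed it also follows that $v'=v$, so that $q$ is unique.
\end{proof}

\subsection{Horoballs at exposed points}
Fix an inner product on $X$, with norm $|\cdot|$. We call $(p,\nu)$ a {\em normal pair} of $M$ if $p\in M$, $|\nu|=1$, and for some $r>0$ the open Euclidean ball with centre $p+r\nu$ and radius $r$ misses $M$. If $p$ is a Euclidean nearest point to $y\notin M$, then $(p,(y-p)/|y-p|)$ is a normal pair. Let $N$ be the closure of the set of normal pairs, and let $B_\nu$ be the set of points at which $\langle\nu,\cdot\rangle$ attains its maximum over $B$.

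\begin{proposition}\label{generic}
If $M$ is a Chebyshev set, then for a dense set of $(p,\nu)\in N$ the set $B_\nu$ consists of a single point $v$, and $p+K(v)$ is disjoint from $M$.
\end{proposition}

We split the proof into two lemmas, in which $M$ is a Chebyshev set.

\begin{lemma}\label{ray}
For each $(p,\nu)\in N$ there exists $v\in B_\nu$ with $d(p+\tau v)=\tau$ for all $\tau\geq0$.
\end{lemma}
\begin{proof}
The conclusion passes to limits, so we may assume that $(p,\nu)$ is a normal pair. Then $\langle\nu,q-p\rangle\leq|q-p|^2/(2r)$ for all $q\in M$. Take $b\in B_\nu$. As $\langle\nu,b\rangle>0$, the point $p+tb$ is outside $M$ for small $t>0$. Write $p+tb=p_t+d_tv_t$, where $p_t$ is its nearest point, $v_t\in S$ and $0<d_t\leq t$. Since $\|p_t-p\|\leq2t$, we get
\[
d_t\langle\nu,v_t\rangle=t\langle\nu,b\rangle-\langle\nu,p_t-p\rangle\geq t\langle\nu,b\rangle-O(t^2).
\]
So each accumulation point $v$ of $v_t$, as $t\downarrow0$, lies in $B_\nu$. By Theorem \ref{sun} we have $d(p_t+\tau v_t)=\tau$ for all $\tau\geq0$, and the lemma follows by taking limits.
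\end{proof}

The next argument is modelled on the uniqueness of semiconcave solutions of convex Hamilton--Jacobi equations, see \cite{CS}.

\begin{lemma}\label{nowhere}
If $C_1,C_2\subseteq B$ are disjoint compact convex sets, then the closed set
\[
N(C_1,C_2)=\{(p,\nu)\in N\colon B_\nu\mbox{ meets both }C_1\mbox{ and }C_2\}
\]
has empty interior in $N$.
\end{lemma}
\begin{proof}
Otherwise its interior contains a normal pair $(p_0,\nu_0)$, with radius $r$ say. The point $z_0=p_0+r\nu_0/2$ has $p_0$ as its only Euclidean nearest point in $M$. So $z_0$ has a neighbourhood $U$, disjoint from $M$, such that $(p,(y-p)/|y-p|)\in N(C_1,C_2)$ whenever $y\in U$ and $p$ is a Euclidean nearest point to $y$. Choose $t>0$ and a neighbourhood $U'$ of $z_0$ with $U'-tB\subseteq U$.

Let $\delta$ denote the Euclidean distance to $M$. Fix $z\in U'$ and $C\in\{C_1,C_2\}$, and put
\[
m(s)=\min\{\delta(y)^2\colon y\in z-sC-(t-s)B\}\quad\mbox{for }0\leq s\leq t.
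\]
These sets lie in $z-tB$, so $m(s)\geq m(0)$. Let $0\leq s<s+\eps\leq t$ and let $y=z-sa-(t-s)b$, with $a\in C$ and $b\in B$, attain $m(s)$. Let $p$ be a Euclidean nearest point to $y$, put $\nu=(y-p)/\delta(y)$, and pick $a'\in C\cap B_\nu$. The point $y-\eps(a'-b)$ belongs to $z-(s+\eps)C-(t-s-\eps)B$, and $\langle\nu,a'-b\rangle\geq0$. Hence
\[
m(s+\eps)\leq|y-p-\eps(a'-b)|^2\leq m(s)+\kappa^2\eps^2,
\]
where $\kappa$ is the Euclidean diameter of $B$. Taking $k$ steps of length $t/k$ and letting $k\to\infty$ gives $m(t)=m(0)$.

Thus, on $U'$ the Euclidean distances to the closed sets $M+tB$, $M+tC_1$ and $M+tC_2$ are equal and positive. Let $x$ be a Euclidean nearest point to $z_0$ in $M+tB$. Moving $z_0$ slightly towards $x$, we obtain $z\in U'$ for which $x$ is the only such point. As $M+tC_i\subseteq M+tB$, it follows that $x=p_1+ta_1=p_2+ta_2$ with $p_i\in M$ and $a_i\in C_i$. In particular, $p_1\neq p_2$. But $x$ is a boundary point of $M+tB=\{d\leq t\}$, so $d(x)=t$. Both $p_1$ and $p_2$ are then nearest to $x$ in the norm of $X$, which is impossible.
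\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Let $C_1$ and $C_2$ range over the intersections of $B$ with disjoint closed Euclidean balls whose radii are rational and whose centres lie in a fixed countable dense set. The resulting sets $N(C_1,C_2)$ contain every $(p,\nu)\in N$ for which $B_\nu$ is not a singleton. By Lemma \ref{nowhere} and Baire's theorem the remaining pairs are dense in $N$. Now apply Lemma \ref{ray}.
\end{proof}

We record an auxiliary consequence for use in Section 4. In dimension three it goes back to Berdyshev \cite{Ber} and Br{\o}ndsted \cite{Bro}, and in dimension four to Brown \cite{Br80}.

\begin{lemma}\label{convex}
If all exposed points of $B$ are smooth, then each Chebyshev set $M$ in $X$ is convex.
\end{lemma}
\begin{proof}
For the pairs in Proposition \ref{generic} the point $v$ is smooth, so $K(v)=\{\langle\nu,\cdot\rangle>0\}$. Hence $\langle\nu,q-p\rangle\leq0$ for all $q\in M$. By density this holds for every normal pair, and so each $y\notin M$ is strictly separated from $M$ by a hyperplane.
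\end{proof}

\section{Monotone path-connectedness}
\subsection{Summary of results}
The aim of this section is to prove the following solution of Problem \ref{prob1}.

\begin{theorem}\label{main}
Let $X=X_1\oplus_\infty\cdots\oplus_\infty X_r$ be a finite dimensional real normed space, where each $X_i$ is nonzero and indecomposable.
\begin{enumerate}[(i)]
\item Every sun in $X$ is monotone path-connected if and only if each $X_i$ with $\dim X_i\geq3$ is smooth. The same is true for strict suns.
\item Every Chebyshev set in $X$ is monotone path-connected if and only if, for each $X_i$ with $\dim X_i\geq3$, all exposed points of the unit ball of $X_i$ are smooth.
\item Every bounded Chebyshev set in $X$ is monotone path-connected if and only if, for each $X_i$ with $\dim X_i\geq3$, the extreme points of the unit ball of $X_i^*$ are dense in its unit sphere.
\end{enumerate}
\end{theorem}

The next two subsections deal with sufficiency. For necessity we show that the subspaces of $X^*$ spanned by points of $E$ must be closed under intersection, and we then classify the spaces with this property.

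\subsection{Suns in sums of planes and smooth spaces}
In this subsection we assume that each $X_i$ is smooth or has dimension at most two.

\begin{lemma}\label{negative}
Let $v\in S$ and $w\in X$. If $g(w)<0$ for some $g\in\Phi_v$, then there exists a nonzero $u\in I(0,w)$ with $f(u)\leq0$ for all $f\in\Phi_v$.
\end{lemma}
\begin{proof}
We may take $g$ to be an extreme point of $\Phi_v$. Then $g\in X_i^*$ for some $i$, and $\Phi_v\cap X_i^*$ is the face $\Phi_{v_i}$ of the dual ball of $X_i$. Every element of $E$ either belongs to $X_i^*$ or vanishes on $X_i$. It therefore suffices to find $u\in X_i$ for the data $v_i$ and $w_i$, and we may assume that $X=X_i$.

If $f(w)\leq0$ for all $f\in\Phi_v$, take $u=w$. Otherwise $\dim X=2$ and $\Phi_v$ is a segment $[g,g']$ with $g(w)<0<g'(w)$. Define $u$ by $g(u)=g(w)$ and $g'(u)=0$. The open segments $\pm(g,g')$ are open in $S^*$ and contain no extreme points. So each $e\in E$ has the form $\alpha g+\beta g'$ with $\alpha\beta\leq0$. The numbers $\alpha g(w)$ and $\beta g'(w)$ then have a nonnegative product, and $e(u)=\alpha g(w)$ lies between $0$ and $e(w)$.
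\end{proof}

The following argument is a variant of that of Brown \cite{Br87}. The quadratic penalty allows the planar summands to be arbitrary.

\begin{proposition}\label{suns}
Every sun $M$ in $X$ is monotone path-connected.
\end{proposition}
\begin{proof}
If not, Lemma \ref{menger} gives distinct $x,y\in M$ with $M\cap I(x,y)=\{x,y\}$. We may assume that $x=0$. The functional $\ell=\sum_k2^{-k}\mathrm{sign}(e_k(y))e_k$ agrees with $|\cdot|_E$ on $I(0,y)$. The compact set
\[
Q=\{z\in I(0,y)\colon\ell(z)\leq\ell(y)/2\}
\]
meets $M$ only in $0$. For $a>0$ let $z_a$ maximise $\ell(z)-a\,d(z)^2$ over $Q$. Testing with $z=ty$ for small $t>0$ shows that the maximum is positive. Hence $z_a\notin M$ and $a\,d(z_a)^2\leq\ell(y)/2$, so that $z_a\to0$ as $a\to\infty$.

The functionals $g/g(y)$, where $g\in E$ and $g(y)\neq0$, take values in $[0,1]$ on $I(0,y)$. As $I(0,y)$ has interior in its linear span, they are uniformly bounded in norm on that span. So we can fix $a$ such that $z=z_a$ satisfies $\ell(z)<\ell(y)/2$ and $g(z)/g(y)\leq1/2$ for all these $g$. Then $z+tu\in Q$ for each $u\in I(0,y)$ and all small $t>0$.

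Since $M$ is a sun, we can write $z=p+\rho v$, where $p\in M$, $\rho=d(z)>0$, $v\in S$, and $p+K(v)$ misses $M$. Suppose that $g(y)<0$ for some $g\in\Phi_v$, and let $u\in I(0,y)$ be given by Lemma \ref{negative}. By (\ref{deriv}),
\[
d(z+tu)\leq\|\rho v+tu\|\leq\rho+o(t).
\]
As $\ell(u)>0$, this contradicts the maximality of $z$.

Therefore $g(y)\geq0$ for all $g\in\Phi_v$. If $g$ is an extreme point of $\Phi_v$, then $g\in E$, so $g(y)\geq g(z)=g(p)+\rho$. This shows that $y\in p+K(v)$, which is impossible as $y\in M$.
\end{proof}

\subsection{Changing the norm of a summand}
Let $M$ be a Chebyshev set in $Y\oplus_\infty Z$. By a {\em box} we mean a product $D_Y\times D_Z$ of closed balls in $Y$ and $Z$ with positive, possibly different, radii.

\begin{lemma}\label{box}
Suppose that the interior of the box $D_Y\times D_Z$ misses $M$ and that the box contains $p=(p_Y,p_Z)\in M$. Then it contains no other point of $M$. If $p_Y$ is the centre of $D_Y$, then $M\cap(Y\times D_Z)=\{p\}$.
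\end{lemma}
\begin{proof}
Write $D_Y=B(p_Y+sa,s)$ and $D_Z=B(p_Z+tb,t)$. As $p$ lies on the boundary of the box, $v=(a,b)$ has norm $1$. The balls $B(p+\tau v,\tau)$ increase with $\tau$, and for $\tau=\min\{s,t\}$ the ball lies in the box. For this $\tau$ the point $p$ is nearest to $p+\tau v$. By Theorem \ref{sun} and uniqueness of nearest points, $M\cap B(p+\tau v,\tau)=\{p\}$ for all $\tau>0$. The union of these balls contains the box, and it contains $Y\times D_Z$ if $a=0$.
\end{proof}

\begin{proposition}\label{renorm}
Suppose that every Chebyshev set in $Y$ is convex, or that $M$ is bounded and every bounded Chebyshev set in $Y$ is convex. Then $M$ remains a Chebyshev set when the norm of the summand $Y$ is replaced by a Euclidean norm.
\end{proposition}
\begin{proof}
Let $x\notin M$, and let $G\times D$ be the closed ball of the new norm whose centre is $x$ and whose radius is the new distance from $x$ to $M$. Its interior misses $M$. We must show that it contains only one point of $M$.

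Let $M_D$ be the projection of $M\cap(Y\times D)$ to $Y$, which is closed and nonempty. If $y\in Y$ has distance $s>0$ from $M_D$ in the original norm, then Lemma \ref{box} applies to $B(y,s)\times D$. So $M_D$ is a Chebyshev set in $Y$, and it is convex by assumption.

Suppose first that some $p\in M\cap(Y\times D)$ has $p_Y$ in the interior of $G$. Choose a ball $D_Y\subseteq G$ of the original norm centred at $p_Y$. Lemma \ref{box} gives $M\cap(Y\times D)=\{p\}$, and we are done.

Otherwise $M_D$ misses the interior of $G$. As $G$ is strictly convex, $M_D\cap G$ is a single point $y$, and $M_D$ has a supporting hyperplane at $y$. Choose a ball $D_Y$ of the original norm that contains $y$ and lies on the other side of this hyperplane. The box $D_Y\times D$ contains $M\cap(G\times D)$ and its interior misses $M$. Lemma \ref{box} completes the proof.
\end{proof}

\subsection{Faces and bounded Chebyshev sets}
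We now let $X$ be arbitrary, with $\dim X=n$. A set is {\em convex in the direction} $w\neq0$ if it meets each line parallel to $w$ in a convex set. If $w$, viewed as a function on $X^*$, takes both signs on $\Phi_v$, then Lemma \ref{soft} yields an unbounded strict sun without this property. To obtain a bounded example we ask that $w$ also varies on all nearby faces. Consider the nonnegative concave function on $B^*$ given by
\[
\omega_w(f)=\max\{\psi(w)\colon\psi\in X^*\mbox{ and }f\pm\psi\in B^*\}.
\]

\begin{lemma}\label{dent}
Suppose that $f_0\in S^*$, that $f_0(w)=0$, and that $\omega_w\geq\eta>0$ on a neighbourhood of $f_0$ in $S^*$. Then there exists a bounded Chebyshev set that is not convex in the direction $w$.
\end{lemma}
\begin{proof}
Choose linear coordinates $(s,y,t)\in\R\times\R^{n-2}\times\R$ on $X$ in which $w=(1,0,0)$ and $f_0$ is the last coordinate. Write $u=(s,y)$ and let $|\cdot|$ be the standard Euclidean norm. For small $\eps>0$ put
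\[
\varphi(u)=-|y|^2-(|u|^2-\eps^2)^2\quad\mbox{and}\quad M=\{(u,t)\colon|u|^2-1\leq t\leq\varphi(u)\}.
\]
The compact set $M$ contains $\pm\eps w$ but not $0$. Let $p=(u_0,t_0)$ be a nearest point to $x\notin M$. We show that it is the only one.

Suppose first that $|u_0|>\eps$ or $t_0<\varphi(u_0)$. Replacing $\varphi$ by the concave function $-|y|^2-\max\{|u|^2-\eps^2,0\}^2$ gives a convex set $M'\supseteq M$ that agrees with $M$ near $p$. By convexity, $p$ is also nearest to $x$ in $M'$, and the nearest points to $x$ in $M'$ form a convex subset of $\partial M'$. The Hessian of $|u|^2$ is positive definite, and that of $\varphi$ is negative definite where $|u|>\eps$. So $\partial M'$ contains no segment near $p$, and $p$ is unique.

Now suppose that $|u_0|\leq\eps$ and $t_0=\varphi(u_0)$. Near $p$ the set $M$ is the subgraph of $\varphi$, with outer normal functional $\nu(u,t)=t-\nabla\varphi(u_0)\cdot u$. Here $\nabla\varphi(u_0)=O(\eps)$, so $f=\nu/\|\nu\|$ satisfies $f=f_0+O(\eps)$. All implied constants depend only on the norm and the coordinates. For small $\eps$ there exists $\psi$ with $f\pm\psi\in B^*$ and $\psi(w)\geq\eta$. Note that $\|\psi\|\leq1$.

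The interior of $B(x,d(x))$ misses $M$, so this ball lies in $\{f\geq f(p)\}$. This means that $f\in\Phi_v$, where $v=(x-p)/d(x)$. As $\Phi_v$ is a face, it contains $f\pm\psi$. Hence every nearest point $q$ to $x$ satisfies
\begin{equation}\label{wedge}
|\psi(q-p)|\leq f(q-p).
\end{equation}
Write $q-p=(u',t')$ with $u'=(s',y')$, and note that $|u'|\leq2$. Since $\varphi(u)+|y|^2-2\eps^2|u|^2$ is concave,
\[
0\leq\nu(q-p)\leq\varphi(u_0+u')-\varphi(u_0)-\nabla\varphi(u_0)\cdot u'\leq2\eps^2|u'|^2-|y'|^2.
\]
It follows that $y'$, $t'$ and $f(q-p)$ are all $O(\eps|u'|)$. So $q-p=s'w+O(\eps|u'|)$, and (\ref{wedge}) gives $\eta|s'|=O(\eps|u'|)$. If $\eps$ is small enough this forces $u'=0$, and then $q=p$.
\end{proof}

To verify the hypothesis of Lemma \ref{dent} we use two standard facts about upper semicontinuous maps with nonempty compact values in a finite dimensional space. By Fort's theorem \cite{Fo}, such a map on a compact metric space is continuous in the Hausdorff metric at a residual set of points. Secondly, if such a map $A$ is defined on a closed ball $D\subset\R^k$ and has convex values in $\R^k$, then there is a degree $\deg(A,D,y)$ for $y\notin A(\partial D)$. It extends the Brouwer degree, is homotopy invariant, and can be nonzero only if $y\in A(D)$, see \cite{CL}.

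\begin{lemma}\label{spread}
There is a dense set of $f\in S^*$ with the following property. If $w\in X$ is not constant on $F(f)$ and $f_0\in\relint F(f)$, then $\omega_w$ has a positive lower bound on a neighbourhood of $f_0$ in $S^*$.
\end{lemma}
\begin{proof}
For $f\in S^*$ and integers $m\geq1$ let
\[
R_m(f)=\{g\in B^*\colon f+(f-g)/m\in B^*\}.
\]
This is a compact convex subset of $F(f)$ containing $f$, and $R_m$ is upper semicontinuous. By Fort's theorem, the points at which all $R_m$ are continuous are dense in $S^*$. Let $f$ be such a point, put $F=F(f)$, and fix $m$ with $R_m(f)=F$.

Take $g\in F$ with $g(w)\neq f(w)$. For $f'\in S^*$ near $f$ there exists $g'\in R_m(f')$ near $g$, and $f'\pm(f'-g')/m\in B^*$. So $\omega_w\geq\eta>0$ on a neighbourhood $U$ of $f$ in $S^*$. Put
\[
R(f')=\theta f'+(1-\theta)R_m(f')\subseteq\relint F(f'),
\]
where $\theta\in(0,1)$ is so small that $f_0\in\relint R(f)$. By concavity, $\omega_w\geq\theta\eta$ on $R(f')$ for all $f'\in U$. It remains to show that these sets cover a neighbourhood of $f_0$ in $S^*$.

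Let $L=\spn(F-f)$ and choose $L'$ with $X^*=L\oplus L'\oplus\R f$. If $L'=\{0\}$, then $R(f)$ is already a neighbourhood of $f_0$, so assume that $L'\neq\{0\}$. Let $\pi$ be the projection onto $L\oplus L'$ along $f$, and let $\Sigma$ be the union of the faces $\Phi_v$ with $f(v)>0$. If $f'\in\Sigma$, then $f'+tf\notin B^*$ for all $t>0$, so $\pi$ is injective on $\Sigma$. Whenever $\Phi_v$ meets $\relint F$ we have $f(v)=1$. By compactness of $S$, it follows that $\Sigma$ is a neighbourhood of $\relint F$ in $S^*$.

For $y$ in a small closed ball $D$ about $0$ in $L'$ let $f_y=y+\tau f$, where $\tau$ is maximal subject to $f_y\in B^*$. The map $y\mapsto f_y$ is continuous and sends $0$ to $f$, so we may assume that its values lie in $U\cap\Sigma$. Then $R(f_y)\subseteq\Sigma$. Let $\Delta\subseteq\pi(\relint R(f))$ be a compact convex neighbourhood in $L$ of the segment $[0,\pi(f_0)]$. For $c\in\Delta$ and $y\in D$ put
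\[
A_c(y)=\{y'\in L'\colon c+y'\in\pi(R(f_y))\}.
\]
These sets are compact and convex, and they depend upper semicontinuously on $(c,y)$. As $y\to0$ the convex sets $R(f_y)$ converge to $R(f)$, so their projections to $L$ eventually contain $\Delta$. After shrinking $D$ we may therefore assume that each $A_c(y)$ is nonempty.

If $0\in A_c(y)$, then $R(f_y)$ contains $f+c\in\relint F$, by the injectivity of $\pi$ on $\Sigma$. In that case $F(f_y)=F$, and hence $y=0$. By compactness, there is a ball $D'$ about $0$ in $L'$ that misses $A_c(\partial D)$ for all $c\in\Delta$. As $y\in A_0(y)$, the linear homotopy from $A_0$ to the identity stays inside $A_0$, so $\deg(A_0,D,0)=1$. Homotopy invariance gives $\deg(A_c,D,y')=1$ for all $c\in\Delta$ and $y'\in D'$. Thus, the sets $\pi(R(f_y))$ cover the neighbourhood $\Delta+D'$ of $\pi(f_0)$. Since $\pi$ is continuous and injective on $\Sigma$, the sets $R(f_y)$ cover a neighbourhood of $f_0$ in $S^*$.
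\end{proof}

\subsection{Subspaces spanned by extreme points}
We call a subspace of $X^*$ a {\em flat} if it is spanned by a subset of $E$. A nonzero $w\in X$ is {\em rigid} if the hyperplane $w^\perp\subset X^*$ is a flat. A basis of a flat chosen from $E$ extends to a basis of $X^*$ chosen from $E$, so every proper flat is an intersection of hyperplanes $w^\perp$ with $w$ rigid.

Along a monotone path from $x$ to $x+tw$, each $g\in E\cap w^\perp$ is constant. If $w$ is rigid, the path must stay on the line $x+\R w$. Hence
\begin{equation}\label{rigid}
\mbox{a monotone path-connected set is convex in every rigid direction.}
\end{equation}

\begin{proposition}\label{intersect}
If every bounded Chebyshev set in $X$ is monotone path-connected, then the intersection of any two flats is a flat.
\end{proposition}
\begin{proof}
Let $f$ belong to the dense set in Lemma \ref{spread}. If $w$ takes both a positive and a negative value on $F(f)$, then it vanishes at a point of $\relint F(f)$. By Lemmas \ref{dent} and \ref{spread} and (\ref{rigid}), such a $w$ is not rigid. Applying Carath\'eodory's theorem in $F(f)$, we can write $f$ as a convex combination
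\[
f=\sum_{j=1}^n\alpha_jg_j,\quad\mbox{where }g_j\in E\mbox{ and }g_j(w)g_k(w)\geq0\mbox{ for all }j,k\mbox{ and all rigid }w.
\]
As $E$ is compact, taking limits gives such a representation for every $f\in S^*$.

If $w$ is rigid and $f(w)=0$, then $g_j(w)=0$ whenever $\alpha_j>0$. So every flat containing $f$ contains all $g_j$ with $\alpha_j>0$. In particular, each unit vector in the intersection of two flats is a combination of points of $E$ in that intersection.
\end{proof}

The proof of the next proposition uses two classical constructions of projective geometry, the splitting into irreducible components and the M\"obius net, see \cite{Bi,VY}.

\begin{proposition}\label{net}
Let $X$ be indecomposable with $\dim X\geq3$. If the intersection of any two flats is a flat, then $E=S^*$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the set of one dimensional flats. Their union $\hat E=\R E$ is closed, and we must show that $\hat E=X^*$. Call two elements of $\mathcal P$ {\em linked} if they are equal or their span contains a third element of $\mathcal P$.

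This relation is transitive. Indeed, let $\R a$, $\R b$ and $\R c$ be distinct, with $\R b$ linked to the other two. If they are coplanar, then $\R b$ itself links $\R a$ and $\R c$. Otherwise we can rescale $a$ and $c$ so that $a+b$ and $b+c$ lie in $\hat E$, and then
\[
\spn\{a+b,b+c\}\cap\spn\{a,c\}=\R(a-c)
\]
belongs to $\mathcal P$.

Next consider a minimal linearly dependent subset of $\mathcal P$. It has generators with $g_1+\cdots+g_m=0$ and $m\geq3$. The flats $\spn\{g_1,g_2\}$ and $\spn\{g_3,\ldots,g_m\}$ meet in $\R(g_1+g_2)$, so $\R g_1$ and $\R g_2$ are linked. By symmetry the whole subset lies in one equivalence class. Consequently, the span of one class and the span of all the other classes are complementary subspaces, whose union contains $E$. As $X$ is indecomposable, there is only one class.

Now let $H$ be a flat hyperplane, take $e\in E\setminus H$, and consider the closed set
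\[
T=\{t\in H\colon e+t\in\hat E\}.
\]
It contains $0$. As all elements of $\mathcal P$ are linked, it also contains a nonzero multiple of each $g\in E\cap H$. So $T$ affinely spans $H$, which has dimension at least two.

Call an affine line $l\subset H$ {\em good} if $\spn(e+l)$ is a flat. A common point of two distinct good lines lies in $T$. The line through distinct $s,t\in T$ is good, and intersecting its flat with $H$ shows that $s-t\in\hat E$. Therefore the parallel line through any point of $T$ is good as well.

Given distinct $r,s\in T$, pick $t\in T$ not collinear with them. The good lines $r+\R(s-t)$ and $s+\R(r-t)$ meet in $r+s-t$, so this point is in $T$. The diagonals of the resulting parallelogram are good and meet in $(r+s)/2$. Thus, $T$ is closed under midpoints, and hence is convex with nonempty interior in $H$. As $T-T\subseteq\hat E$, we conclude that $H\subseteq\hat E$.

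Since $H$ was arbitrary, $\hat E$ contains every proper flat. Finally, each $f\in X^*$ lies in $\spn\{e,h\}$ for some $h\in H\subseteq\hat E$. This is a flat of dimension at most two, so $f\in\hat E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency in (i) is Proposition \ref{suns}. Suppose that the condition in (ii) holds and $M$ is a Chebyshev set, or that the condition in (iii) holds and $M$ is a bounded Chebyshev set. By Lemma \ref{convex} or Theorem \ref{tsarkov}, respectively, we can apply Proposition \ref{renorm} to each summand of dimension at least three in turn. So $M$ is a Chebyshev set in the space $X'$ obtained by making these summands Euclidean. By Theorem \ref{sun} and Proposition \ref{suns}, it is monotone path-connected in $X'$. Each extreme point of $B^*$ is a positive multiple of an extreme point of the dual ball of $X'$. Hence $M$ is monotone path-connected in $X$.

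We turn to necessity. In each of the three cases, including that of strict suns, the hypothesis implies that all bounded Chebyshev sets are monotone path-connected. By Proposition \ref{intersect}, the flats of $X^*$ are closed under intersection. The flats of $X_i^*$ are precisely the flats of $X^*$ contained in $X_i^*$, so they have the same property. Proposition \ref{net} now gives the condition in (iii).

It follows that if $\dim X_i\geq3$, then every nonzero $w\in X_i$ is rigid in $X$. Suppose that such a summand has a non-smooth unit vector $v_i$. Complete it to $v=(v_1,\ldots,v_r)\in S$, where $v_j$ is an exposed point of the unit ball of $X_j$ for $j\neq i$. If $v_i$ is exposed, then so is $v$, as one sees by averaging exposing functionals.

Take $g_1\in\relint\Phi_v$ and distinct $g_2,g_3\in\Phi_v\cap X_i^*$. The latter two are linearly independent, so there exists $w\in X_i$ with $g_2(w)=1$ and $g_3(w)=-1$. The function $\lambda$ in (\ref{lse}) satisfies $\lambda(0)=\log3<2$ and $\lambda(\pm2w)\geq2$. So $M=\{\lambda\geq2\}$ is not convex in the rigid direction $w$, and by (\ref{rigid}) it is not monotone path-connected. By Lemma \ref{soft} it is a strict sun, and it is a Chebyshev set if $v_i$ is exposed. This proves necessity in (i) and (ii).
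\end{proof}

\begin{remark}
Consider a Euclidean Jordan algebra with the spectral norm, as in \cite{LP}. It is the $\ell_\infty$-sum of its simple ideals. In a simple ideal the extreme points of the dual ball are, up to sign, the primitive idempotents, and these form a compact connected spanning set \cite[Chapter IV]{FK}. So a simple ideal is indecomposable. If its rank is at least two, then its dimension is at least three and the condition in (iii) fails. Thus, each of these algebras other than $\ell_\infty^n$ contains a bounded Chebyshev set that is not monotone path-connected.
\end{remark}

\section{Components of the complement}
Points $v,v'\in S$ are {\em antipodal} if there exists $f\in S^*$ with $f(v)=1$ and $f(v')=-1$, that is, if the faces $\Phi_v$ and $-\Phi_{v'}$ intersect. The following theorem solves Problem \ref{prob2}.

\begin{theorem}\label{components}
Let $X$ be a finite dimensional real normed space and $k\geq1$. There exists a Chebyshev set in $X$ whose complement has exactly $k$ connected components if and only if $B$ has $k$ pairwise antipodal exposed points. The complement of a Chebyshev set never has infinitely many components.
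\end{theorem}

\begin{lemma}\label{inside}
Each component $\Omega$ of the complement of a Chebyshev set $M$ contains a horoball $p+K(v)$ with $v$ an exposed point of $B$.
\end{lemma}
\begin{proof}
For $x\in\Omega$ the interior of $B(x,d(x))$ lies in $\Omega$. A point of this ball outside $\Omega$ belongs to $\partial\Omega\subseteq M$, so there is exactly one such point. Hence $X\setminus\Omega$ is a Chebyshev set. It is different from $X$ and so has a normal pair. Now apply Proposition \ref{generic} to $X\setminus\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
Let $M$ be a Chebyshev set, and choose a horoball $p_i+K(v_i)$ as in Lemma \ref{inside} in each component of its complement. For $i\neq j$ the open cones $K(v_i)$ and $K(v_j)$ are disjoint, since large multiples of a common vector would lie in both horoballs. So some $f\in S^*$ is nonnegative on $B(v_i,1)$ and nonpositive on $B(v_j,1)$. This gives $f(v_i)=1$ and $f(v_j)=-1$. The exposed points $v_i$ are therefore pairwise antipodal. As $\|v_i-v_j\|=2$, there are only finitely many of them.

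Conversely, let $v_1,\ldots,v_k$ be pairwise antipodal exposed points. Choose $g_i\in\relint\Phi_{v_i}$ and, for $i\neq j$, functionals $f_{ij}\in\Phi_{v_i}$ with $f_{ji}=-f_{ij}$. Put
\[
\Omega_i=\Big\{x\in X\colon e^{-g_i(x)}+\sum_{j\neq i}e^{-f_{ij}(x)}<1\Big\}.
\]
By Lemma \ref{soft}, each $\Omega_i$ is a nonempty open convex set whose complement is a Chebyshev set. These sets are pairwise disjoint, as $f_{ij}>0$ on $\Omega_i$. So they are the components of the complement of $M=X\setminus\bigcup_i\Omega_i$, and $\partial\Omega_i\subseteq M\subseteq X\setminus\Omega_i$. For $x\in\Omega_i$ the unique nearest point in $X\setminus\Omega_i$ lies in $\partial\Omega_i$, and hence is the unique nearest point in $M$.
\end{proof}

\section{Final remarks}
Danzer and Gr\"unbaum \cite{DG} showed that a set of pairwise antipodal points in $\R^n$ has at most $2^n$ elements. This bounds the number of components in Theorem \ref{components}, and the bound is attained in $\ell_\infty^n$.

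Theorem \ref{main} leaves one natural class of sets undecided.

\begin{problem}
For which finite dimensional normed spaces is every bounded sun monotone path-connected?
\end{problem}

The condition in Theorem \ref{main}(i) is sufficient for this, and the one in Theorem \ref{main}(iii) is necessary. Our reduction to Euclidean summands does not close the gap, because Lemma \ref{box} depends on the uniqueness of nearest points.

\end{document}
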